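# Cooperation in a Crowd

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study how patient $N$ players must be to provide a public good when they observe only their noisy total output. Cooperation is known to fail when the horizon $1/(1-\delta)$ is much shorter than $N$. I show that a horizon proportional to $N$ suffices: some sequential equilibrium loses at most a fraction of order $\sqrt{N(1-\delta)}$ of the surplus. No Nash equilibrium improves on this order by more than the square root of a logarithm. The equilibrium needs no mediator, cheap talk, or public randomization. One player occasionally shirks, guided by a hidden state whose distribution is the same after every public record. Private strategies are indispensable: in perfect public equilibria, effort vanishes even at horizon $N^{6/5}$.

## 1 Introduction

Olson (1965) argued that large groups fail to provide public goods because no member's contribution is noticed. The theory of repeated games supports both this view and its opposite. With a fixed discount factor $\delta$ and noisy aggregate signals, play becomes myopic as the number of players $N$ grows (Green 1980; Sabourian 1990). With fixed $N$ and suitable rank conditions, patient players can cooperate (Fudenberg, Levine, and Maskin 1994). What matters for a given group is how long its horizon $1/(1-\delta)$ must be relative to its size.

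Sugaya and Wolitzky (2026) give the most complete answer so far. Cooperation is impossible when the information that signals carry per player is small relative to $1-\delta$. A near converse holds under an identification condition, with random audits of individuals as a leading example. Team equilibria, which generalize strongly symmetric equilibria, require far more patience. These results leave open Olson's own case, in which the group sees only its total output and no deviation from full effort can be attributed to anyone.

I determine the required horizon for this case in the linear public-good game. Each player works or shirks on a task, work makes success more likely, and only the total number of successes is observed.

Public strategies do poorly. In every perfect public equilibrium, effort vanishes as $N$ grows, even if the horizon is as long as $N^{6/5}$ (Proposition 1). Anonymity forces all players' continuation payoffs to move together, and common rewards are too costly.

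My main result is that private strategies bring the required horizon down to order $N$. For every $N$ and $\delta$, some sequential equilibrium loses at most a fraction $C\sqrt{N(1-\delta)}$ of the surplus, where $C$ depends on neither parameter (Theorem 1). A lower bound for all Nash equilibria nearly matches this loss (Proposition 2). Hence the group can approach efficiency if and only if $N(1-\delta)\to0$.

The construction singles out one player, the *monitor*, who sees no more than anyone else. He keeps a private state, raises it after high output, and shirks more often when it is high. High output therefore raises the state but also suggests that the state was low. The two effects cancel exactly, so a run of luck never convinces the others that they can afford to relax. A player who shirks knows that he has depressed output, and for him the effects do not cancel. From time to time the monitor uses his own effort to signal whether the others should be fined.

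**Related literature.** Besides the papers above, Fudenberg, Levine, and Pesendorfer (1998), Al-Najjar and Smorodinsky (2001), and Pai, Roth, and Ullman (2014) give conditions under which large groups behave myopically. Proposition 2 adapts the arguments of Sugaya and Wolitzky (2023, 2025), with constants uniform in $N$. The new results are Theorem 1 and Proposition 1. I know of no earlier equilibrium that sustains cooperation under aggregate monitoring at a horizon near $N$, and Proposition 1 shows that no folk theorem for public equilibria can supply one.

Radner, Myerson, and Maskin (1986) identify the cost of common rewards. Abreu, Milgrom, and Pearce (1991) and Matsushima (2004) reduce it when players cannot see how they are being scored. Kandori and Obara (2006) show that private strategies can outperform public ones, and Rahman (2012) uses secret deviations to monitor agents.

My proof uses three existing techniques. The first is to hold the public posterior over a hidden incentive state constant, as Vong (2025) does with a committed mediator. Here a strategic player must be willing to run the state, and the players it disciplines can manipulate it. The second is the posterior matching rule of Horstein (1963) and Shayevitz and Feder (2011), which I use to update the state. The third is self-generation with tangential transfers (Abreu, Pearce, and Stacchetti 1990; Fudenberg, Levine, and Maskin 1994), at the square-root scale of Hörner and Takahashi (2016).

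## 2 Inefficiencies with public strategies

There are $N$ players with discount factor $\delta\in(0,1)$. In each period $t=0,1,\dots$, player $i$ privately chooses to work ($a_i=1$) or shirk ($a_i=0$). His task succeeds ($\omega_i=1$) with probability $p_{a_i}$, independently across players and periods, where $0<p_0<p_1<1$. Everyone observes $y=\sum_i\omega_i$, and nobody observes any individual $\omega_i$. The rescaled output
$$\hat y:=\frac{y-Np_0}{p_1-p_0}$$
is an unbiased estimate of the number of players who work.

Player $i$ receives $\beta\hat y/N-a_i$, where $\beta>1$ and $N>\beta$. With $\ell:=\beta/N$, his expected payoff is
$$u_i(a)=\ell\sum_j a_j-a_i .$$
Shirking gains him $g:=1-\ell$, which is at least $g_0:=1-\beta/(\lfloor\beta\rfloor+1)>0$. Each player gets $\bar u:=\beta-1$ if all work and zero if all shirk. Repeated-game payoffs are discounted sums multiplied by $1-\delta$.

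The *effort rate* of a strategy profile is
$$\bar a:=(1-\delta)\sum_{t\ge0}\delta^t\,\mathbf E\Big[\frac1N\sum_i a_i^t\Big].$$
The average player's payoff is $\bar u\bar a$, so $1-\bar a$ is the fraction of surplus lost. I write
$$r:=\sqrt{N(1-\delta)}.$$
The letters $c$ and $C$ denote positive constants that depend only on $(p_0,p_1,\beta)$ and may change from line to line.

In a perfect public equilibrium (PPE), strategies depend only on the public history. PPE may be asymmetric and mixed, and in this section I allow public randomization.

**Proposition 1.** *If $1/(1-\delta)\le N^{6/5}$, then every PPE has $\bar a\le CN^{-1/90}$.*

The exponents are not optimized. What matters is that no horizon proportional to $N$ is long enough.

The proof, like all others, is in Appendix B. It first shows that all players earn nearly the same in every PPE. At the equilibrium that most favors $i$ over $j$, player $j$ would have to work more than $i$. Because output is anonymous, the continuation payoffs that make $j$ work would make $i$ work too. It then considers the best PPE. Continuation payoffs there can hardly rise, and they must move together. Inducing effort through such payoffs destroys more than the effort creates.

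## 3 Efficiency with a hidden state

I now let strategies depend on a player's own past actions. There is no mediator, cheap talk, or public randomization.

**Theorem 1.** *For every $N>\beta$ and $\delta\in(0,1)$, there is a sequential equilibrium with*
$$\bar a\ge 1-C\sqrt{N(1-\delta)}.$$

For example, there is a number $K$, independent of $N$, such that any horizon above $KN$ yields 99 percent of the surplus. For fixed $N$, the loss is $O(\sqrt{1-\delta})$, even though all deviations from full effort look alike.

I sketch the construction here. Player 1 is the monitor and the others are *workers*. Play is divided into epochs of roughly a fixed fraction of the horizon. Each epoch has a long main phase followed by a short trial.

A public state $(m,v)$ records the payoffs promised to the monitor and to each worker. Whenever the monitor must randomize, $m$ responds to output just enough to make him indifferent. Output has noise of order $\sqrt N$ per period, so $m$ fluctuates by order $r$ over an epoch. The state can absorb this fluctuation while staying in a disk of radius $O(r)$ near $(\bar u,\bar u)$.

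The difficulty lies at the top of the disk, where $v$ cannot rise after high output. There the workers' incentives come from the hidden state $U\in[0,1]$, drawn uniformly at the start of the epoch. The monitor shirks with a probability that increases in $U$. After seeing $y$, he replaces $U$ by its quantile in the public posterior. The new state is then uniform again, whatever $y$ was.

The workers are eventually fined an expected amount of roughly $r\log(1/U)$. On the equilibrium path this costs $O(r)$. One act of shirking lowers $\log U$ by order $r/N$ on average. It therefore raises the fine by order $r^2/N=1-\delta$, which is the order of the gain from shirking. A worker who keeps shirking comes to believe that $U$ is low, and the logarithm keeps the threat alive at such beliefs.

In the trial, the workers shirk and the monitor works if he wishes to accuse them. Output reveals his choice with error probability $O(r)$ within $O(r/(1-\delta))$ periods. A conviction lowers $v$ by a constant and leaves $m$ unchanged, so the monitor does not care about the verdict. The workers pay the fine in the next epoch through periods in which the monitor rests or everyone shirks.

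## 4 The limits of private strategies

The next result shows that little is left to gain from other equilibria.

**Proposition 2.** *Let $\bar r:=\min\{r,1\}$. Every Nash equilibrium satisfies*
$$\bar a\le \frac{C}{r^2}\qquad\text{and}\qquad 1-\bar a\ge \frac{c\,\bar r}{\sqrt{\log(e/\bar r)}} .$$

Over one horizon, the signal-to-noise ratio for detecting a player's shirking is of order $1/r$. Large $r$ makes detection hopeless. For small $r$, deterrence still requires payoffs to vary, and payoffs can vary only if players sometimes shirk.

Theorem 1 and Proposition 2 together give the threshold.

**Corollary 1.** *Along any sequence of pairs $(N,\delta)$, sequential equilibria with $\bar a\to1$ exist if and only if $N(1-\delta)\to0$. If $N(1-\delta)\to\infty$, then $\bar a\to0$ in all Nash equilibria.*

## 5 Concluding remarks

A group that sees only its total output can cooperate once its horizon is a large multiple of its size. It needs no evidence about who shirked. One member's occasional, secret shirking is enough to make collective sanctions work.

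The threshold is exact, but the two bounds on the loss differ by a factor of order $\sqrt{\log(1/r)}$. I have not determined the exact threshold for public equilibria. The construction also uses the fact that shirking is the only deviation. Games with many actions would require a hidden state that responds to several kinds of deviation at once.

## Appendix A. Preliminaries: aggregate signals

Write $q_a:=1-p_a$ and $\tilde\delta:=(1-\delta)/\delta$. Let $\alpha$ be a profile of independent mixed actions, where $\alpha_i$ is the probability that $i$ works. Define
$$\zeta_i(y;\alpha):=\frac{P(y\mid1,\alpha_{-i})-P(y\mid0,\alpha_{-i})}{P(y\mid\alpha)} .$$
For a function $f$ of $y$, the quantity $D_if:=\mathbf E[\zeta_if]$ is the effect of $i$'s work on the mean of $f$.

**Lemma 1.** *Under $\alpha$, the variable $\zeta_i$ has mean zero, $|\zeta_i|\le C$, and $\mathbf Ee^{t\zeta_i}\le e^{Ct^2/N}$ for all real $t$. Moreover, $\mathbf E(\zeta_i-\zeta_j)^2\le C/N^2$.*

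*Proof.* Since $\zeta_i(y;\alpha)=\mathbf E[\zeta_i(y;a)\mid y]$, Jensen's inequality reduces the claims to a pure profile $a$. Changing one action changes the probability of each $y$ by a bounded factor, so $|\zeta_i|\le C$. The mean is zero by definition.

Let $\nabla f(s):=f(s+1)-f(s)$ and $Z_k:=(\omega_k-p_{a_k})/(p_{a_k}q_{a_k})$. Then
$$\mathbf E[fZ_i]=\mathbf E\nabla f(y-\omega_i),\qquad \mathbf E[fZ_iZ_j]=\mathbf E\nabla^2f(y-\omega_i-\omega_j),$$
and
$$D_if=(p_1-p_0)\mathbf E[fZ_i],\qquad D_if-D_jf=(p_1-p_0)(p_{a_j}-p_{a_i})\mathbf E[fZ_iZ_j].$$

The expectation $\mathbf E[fZ_i]$ does not depend on $a_i$. Switch $a_i$ to a most common action in $a$, and let $P^*$ be the resulting law. Now $i$ belongs to a set $J$ of at least $N/2$ players who take the same action. By symmetry, $Z_i$ can be replaced by the average $\bar Z$ of $Z_k$ over $J$. Hence
$$\zeta_i=(p_1-p_0)\,\frac{P^*(y)}{P(y)}\,\mathbf E^*[\bar Z\mid y].$$
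The ratio $P^*/P$ is bounded above and below. Hoeffding's lemma and Jensen's inequality give $\Pr(|\zeta_i|>t)\le Ce^{-cNt^2}$. For a mean-zero variable, this implies the stated exponential bound.

For the last claim, switch both $a_i$ and $a_j$, and replace $Z_iZ_j$ by the average of $Z_kZ_l$ over distinct pairs in $J$. These products are orthogonal, so their average has second moment at most $C/N^2$. Thus $|D_if-D_jf|\le C(\mathbf Ef^2)^{1/2}/N$ for all $f$. Take $f=\zeta_i-\zeta_j$. ∎

Let $P_k$ and $\mathbf E_k$ refer to the law of $y$ when exactly $k$ players work. Put
$$L_1:=\frac{p_0}{p_1}<1<L_0:=\frac{q_0}{q_1},\qquad L(y):=\frac yNL_1+\Big(1-\frac yN\Big)L_0 .$$

**Lemma 2.**

*(a) $P_{N-1}=LP_N$ and $\mathbf E_N(L-1)^2\le C/N$.*

*(b) The ratio $\chi:=P_{N-2}P_N/P_{N-1}^2$ satisfies $\max\{c,1-C/N\}\le\chi\le1$.*

*(c) There is a function $x(y)$ with $|x|\le C\sqrt N$, $\mathbf E_Nx=0$, $\mathbf E_{N-1}x=-g$, and $g\le\mathbf E_{N-1}x-\mathbf E_{N-2}x\le L_0g$.*

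*Proof.* Under $P_N$, the set of successful players is uniform given $y$. Hence $P_{N-1}/P_N=\mathbf E_N[L_{\omega_1}\mid y]=L$. Also $L-1=(L_0-L_1)(p_1-y/N)$, which gives (a). Sampling without replacement gives
$$\frac{P_{N-2}}{P_N}=\mathbf E_N[L_{\omega_1}L_{\omega_2}\mid y]=L^2-\frac yN\Big(1-\frac yN\Big)\frac{(L_0-L_1)^2}{N-1}.$$
This is at least $L_1^2$, and (b) follows.

For (c), let $n:=N-1$ and $j:=\lfloor np_1\rfloor$. Define
$$\Delta:=P_N(y>j)-P_{N-1}(y>j),\qquad \Delta':=P_{N-1}(y>j)-P_{N-2}(y>j).$$
Then $\Delta=(p_1-p_0)\Pr(\mathrm{Bin}(n,p_1)=j)\ge c/\sqrt N$ by Stirling's formula. The computation in (a), applied to $n$ players, gives $\Delta'/\Delta=(j/n)L_1+(1-j/n)L_0$. This lies in $[1,L_0]$ because $j\le np_1$. Take $x(y):=g\,[\mathbf 1\{y>j\}-P_N(y>j)]/\Delta$. ∎

## Appendix B. Proofs

### B.1 Proof of Proposition 1

It suffices to treat large $N$. By hypothesis, $\tilde\delta\ge N^{-6/5}$. Let $\mathcal E$ be the PPE payoff set with public randomization. It is compact and convex. It lies in $[0,\beta]^N$ because shirking guarantees zero.

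**Step 1: a maximum principle.** Let $\Phi$ be a linear function plus a positive semidefinite quadratic form $Q$, with $\|\nabla\Phi\|_1\le C$ on $\mathcal E$. Let $w$ be an extreme point of $\mathcal E$ that maximizes $\Phi$. It is generated by a mixed profile $\alpha$ and continuation payoffs $w'(y)\in\mathcal E$. Their mean $\bar w$ satisfies $w-\bar w=\tilde\delta(u(\alpha)-w)$. Incentive compatibility requires
$$\alpha_i>0\ \Rightarrow\ D_iw'_i\ge g\tilde\delta,\qquad \alpha_i<1\ \Rightarrow\ D_iw'_i\le g\tilde\delta. \tag{1}$$
Define
$$f(y):=\Phi(w)-\Phi(\bar w)-\nabla\Phi(\bar w)\cdot(w'(y)-\bar w)=\Phi(w)-\Phi(w'(y))+Q(w'(y)-\bar w).$$
Then $0\le Q(w'-\bar w)\le f\le C$. By convexity,
$$\mathbf Ef=\Phi(w)-\Phi(\bar w)\le\tilde\delta\,\nabla\Phi(w)\cdot(u(\alpha)-w)\le C\tilde\delta.$$
By Lemma 1, $|\zeta_i|\le C\sqrt{\log N/N}$ outside an event of probability at most $N^{-2}$. Consequently,
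$$\nabla\Phi(w)\cdot w\le\nabla\Phi(w)\cdot u(\alpha),\qquad \mathbf EQ(w'-\bar w)\le C\tilde\delta,\qquad |D_i(\nabla\Phi(\bar w)\cdot w')|\le C\tilde\delta\sqrt{\tfrac{\log N}N}. \tag{2}$$

**Step 2: payoffs are nearly equal.** Fix $i\ne j$, let $\epsilon:=N^{-1/4}$, and take
$$\Phi(w)=w_i-(1+2\epsilon)w_j+\frac{\epsilon w_j^2}{2\beta}.$$
On $\mathcal E$, its gradient has entries $1$ at $i$ and $-b$ at $j$, with $b\in[1+\epsilon,1+2\epsilon]$. By (2), $\operatorname{Var}(w'_j)\le C\tilde\delta/\epsilon$. Lemma 1 then gives
$$|D_iw'_j-D_jw'_j|\le \frac CN\sqrt{\tilde\delta/\epsilon}\le C\tilde\delta N^{-11/40}.$$
If $\alpha_j>\alpha_i$, then (1) implies $D_i(w'_i-bw'_j)\le-\epsilon g\tilde\delta+C\tilde\delta N^{-11/40}$. This contradicts the third part of (2) for large $N$.

Hence $\alpha_j\le\alpha_i$, so $u_i(\alpha)\le u_j(\alpha)$. The first part of (2) gives $w_i-w_j\le C\epsilon$ at the maximizer. On $\mathcal E$, the function $\Phi$ is within $C\epsilon$ of $w_i-w_j$. Therefore $|w_i-w_j|\le C\epsilon$ throughout $\mathcal E$.

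**Step 3: few players work.** Write $\langle w\rangle$ for the average coordinate of $w$. Take
$$\Phi(w)=\langle w\rangle+\frac{N^{2/9}}N\sum_i(w_i-\langle w\rangle)^2 .$$
Since $N^{2/9}\epsilon\to0$, the entries of $\nabla\Phi$ on $\mathcal E$ lie in $[\frac1{2N},\frac3{2N}]$ and sum to one. Let $h:=\nabla\Phi(\bar w)\cdot w'$.

By (2), the average over $i$ of the standard deviation of $w'_i-\langle w'\rangle$ is at most $C\sqrt{\tilde\delta}N^{-1/9}$. The same holds for $w'_i-h$, because $h-\langle w'\rangle$ is a weighted average of the variables $w'_i-\langle w'\rangle$. Lemma 1 gives $\mathbf E\zeta_i^2\le C/N$. With the third part of (2), this yields
$$\frac1N\sum_i|D_iw'_i|\le C\tilde\delta\sqrt{\tfrac{\log N}N}+C\sqrt{\tilde\delta/N}\,N^{-1/9}\le C\tilde\delta N^{-1/90}.$$
By (1), at most a fraction $CN^{-1/90}$ of the players have $\alpha_i>0$. Thus $u_i(\alpha)\le CN^{-1/90}$ for all $i$, and the first part of (2) gives $\langle w\rangle\le CN^{-1/90}$.

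The quadratic term of $\Phi$ is at most $CN^{2/9-1/2}$ on $\mathcal E$. So every PPE has $\bar u\bar a\le\max_{\mathcal E}\Phi\le CN^{-1/90}$. ∎

### B.2 Proof of Theorem 1

The theorem follows from a lemma about a single epoch.

**Lemma 3.** *There is $r_0>0$, depending only on $(p_0,p_1,\beta)$, such that the following holds whenever $r\le r_0$. There is a bounded set $W\subset\mathbf R^2$ that contains $(\bar u,\bar u-d)$ for some $d\le Cr$. For every $w=(m,v)\in W$, there are strategies for an epoch of positive, bounded length and a continuation $w'=(m',v')\in W$, with the length and $w'$ determined by the epoch's signals. Given these continuation payoffs, the strategies yield $m$ to the monitor and $v$ to each worker, and no unilateral deviation yields more.*

Start at $(\bar u,\bar u-d)$ and concatenate epochs, with play in each epoch ignoring earlier private histories. Iterating the lemma shows that this is a Nash equilibrium with average payoff at least $\bar u-d$. Hence $\bar a\ge1-Cr$.

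Every signal has positive probability under every action profile. Bayes' rule therefore determines each player's beliefs at all of his histories, and these beliefs assign probability zero to deviations by others. Replace each player's behavior after his own deviations by a best reply. The result is a sequential equilibrium with the same outcome, as in Sekiguchi (1997). For $r>r_0$, permanent shirking satisfies the theorem once $C\ge1/r_0$.

*Proof of Lemma 3.* Throughout, $r$ is sufficiently small. Note that $1-\delta=r^2/N$.

**The hidden state.** The monitor privately draws $U_0$ uniformly from $[0,1]$. Some periods are *secret*, with parameters $(b,\varepsilon)$ satisfying $0<\varepsilon\le\min\{b,1-b\}$ and $\varepsilon=O(r)$. The public history determines which periods are secret and their parameters.

In a secret period, the workers are to work. A monitor in state $U$ shirks with probability $\mu:=b+\varepsilon(2U-1)$ and then moves to
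$$U':=U-\theta(y)U(1-U),\qquad \theta(y):=\frac{\varepsilon(L(y)-1)}{1+b(L(y)-1)} . \tag{3}$$
Since $|\theta|\le C\varepsilon\le1/2$, this map is an increasing bijection of $[0,1]$. In the other periods of the main phase, $U$ neither moves nor affects play.

For a number $U_*\in(0,1)$ chosen below, let
$$\psi(U):=\log\frac{1+U_*}{U+U_*}\ge0,\qquad \sigma(U):=\frac{U(1-U)}{U+U_*}\in[0,1].$$
Then $\psi(U')-\psi(U)=-\log(1-\theta(y)\sigma(U))$. I use three facts, whose constants do not depend on $U_*$.

*(H1) If all workers work, then $|\mathbf E[\psi(U')-\psi(U)\mid U]|\le C\varepsilon^2/N$.*

Given $U$, the law of $y$ is $\bar P(y)[1+(2U-1)\theta(y)]$, where $\bar P:=P_N[1+b(L-1)]$. By Lemma 2(a), under $\bar P$ the variable $\theta$ has mean zero and second moment at most $C\varepsilon^2/N$. Hence $|\mathbf E[\theta\mid U]|$ and $\mathbf E[\theta^2\mid U]$ are both at most $C\varepsilon^2/N$. Now use $|\log(1-t)+t|\le t^2$ for $|t|\le1/2$.

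*(H2) One worker's shirking raises $\mathbf E[\psi(U')\mid U]$ by at least $c_1\varepsilon\sigma(U)/N$, for a constant $c_1>0$.*

Shirking can be coupled with working so that it lowers $y$ by one with probability $p_1-p_0$ and otherwise has no effect. Lowering $y$ by one raises $L$ by $(L_0-L_1)/N$, and so raises $\theta$ by at least $c\varepsilon/N$. The derivative of $-\log(1-\theta\sigma)$ in $\theta$ is at least $2\sigma/3$.

*(H3) Suppose the other players conform. After any history of the main phase, a worker's belief about the current state has a nonincreasing density bounded by $\exp(C_1\sum_t\varepsilon_t/N)$. Here $C_1$ is a constant and the sum runs over past secret periods.*

If $U$ is uniform and all workers work, the posterior density of $U$ after $y$ is $1+(2U-1)\theta(y)$. Its distribution function is the map (3), so $U'$ is uniform given $y$. By induction, a worker who has worked in every secret period holds a uniform belief.

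Given the public history, the states at different dates are increasing functions of one another. For a worker with any other history, the density is therefore proportional to a product, over the secret periods in which he shirked, of the ratios
$$\frac{(1-\mu)P_{N-1}+\mu P_{N-2}}{(1-\mu)P_N+\mu P_{N-1}}=L\Big[1-(1-\chi)\frac{\mu L}{1-\mu+\mu L}\Big].$$
By Lemma 2(b), the logarithm of this ratio has derivative in $[-C/N,0]$ with respect to $\mu$. Also, $\mu$ increases with the state and ranges over an interval of length $2\varepsilon$. This proves (H3).

**Constants.** Choose the following, in order.

1. $\lambda_0:=g_0/4$, $\bar s:=1+L_0/\lambda_0$, and $\Gamma:=11/c_1$.
2. $\eta\in(0,1]$ with $11\Gamma C_1\eta\le1/8$.
3. $\nu_0:=\min\{g_0,\bar u\eta\}/10$ and $\kappa:=\nu_0/8$.
4. $M\ge16$ with $3\Gamma C_1\bar s/M\le\kappa/8$.
5. $R:=Kr$ for a large constant $K$, and $d:=(2M+3)R/\lambda_0$.
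6. A small $r_0$.

In the rest of this proof, constants written $C$ do not depend on $K$, so $K$ can be taken to exceed them. Terms written $O(r)$ may depend on $K$.

With $\mathbf e:=(0,1)$ and $w^*:=(\bar u,\bar u-d)$, let
$$W:=\{w^*-k\mathbf e+\xi:\ 0\le k\le\kappa,\ |\xi|\le R\}.$$
I call $k$ the workers' *debt*.

**The main phase.** Fix $w\in W$ and a representation $(k,\xi)$ of it. The public state starts at $w_0:=w+\iota\mathbf e$, where $\iota\in[0,R]$ is the constant defined in (11). Thus $k_0=k$ and $\xi_0=\xi+\iota\mathbf e$, with $|\xi_0|\le2R$. I maintain $w_t=w^*-k_t\mathbf e+\xi_t$.

At the start of each period, if $k_t$ and the second coordinate of $\xi_t$ are both positive, reduce both by the smaller of the two. This leaves $w_t$ unchanged and does not increase $|\xi_t|$. Then let $\lambda=(\lambda_m,\lambda_v):=\xi_t/|\xi_t|$, with $\lambda:=-\mathbf e$ if $\xi_t=0$. Note that $\lambda_v>0$ implies $k_t=0$.

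The direction $\lambda$ selects one of four regimes.

| Regime | Direction | Play | Speed $\nu$ |
|---|---|---|---|
| Work | $\lambda_v\ge\lambda_0$ | secret, with $s=\bar s$ and $b=\varepsilon=\Gamma sr$ | $0$ |
| Rest | $\lambda_m>0$, $-\lambda_m\le\lambda_v<\lambda_0$ | only the monitor shirks, $b=1$ | $\nu_0$ |
| Mix | $\lambda_m>0$, $-(1+\eta)\lambda_m\le\lambda_v<-\lambda_m$ | secret, with $s=\eta$, $b=\frac12$, $\varepsilon=\Gamma sr$ | $\frac1{10}$ |
| Stop | otherwise | everyone shirks | $\nu_0$ |

The flow payoff is $f_t:=(0,0)$ in Stop and $f_t:=(\bar u,\bar u)+b(g,-\ell)$ otherwise. With $\rho:=-\lambda_m/\lambda_v$ in secret periods, the transfer is
$$z_t(y):=\begin{cases}(x(y)+bg)\,(1,\rho)&\text{in Work and Mix},\\ (x(y)+g)\,(-\lambda_v/\lambda_m,\,1)&\text{in Rest},\\ (0,0)&\text{in Stop}.\end{cases}$$
In every regime, $\lambda\cdot z_t=0$ and $|z_t|\le C\sqrt N$. The state moves by
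$$w_{t+1}=w_t+\tilde\delta\,(w_t-f_t+z_t(y_t)),\qquad k_{t+1}=k_t-\tilde\delta\nu_t,\qquad \nu_t:=\min\{\nu,k_t/\tilde\delta\}.$$
The main phase ends at the first date $\tau\ge T_0:=\lceil2/(M(1-\delta))\rceil$ with $k_\tau=0$.

For a two-dimensional vector, let the subscript $i$ select the first coordinate if $i$ is the monitor and the second otherwise. Put $e_{i,t}:=u_i(a^t)-f_{t,i}+z_{t,i}(y_t)$. Along every path,
$$(1-\delta)\sum_{t<\tau}\delta^tu_i(a^t)+\delta^\tau w_{\tau,i}=w_{0,i}+(1-\delta)\sum_{t<\tau}\delta^te_{i,t}. \tag{4}$$

**Bounds on the public state.** I claim that $|\xi_t|\le2R$ throughout and that $|\xi_\tau|\le R/2$, whatever the signals. Suppose $|\xi_t|\le2R$. I first show that
$$\lambda\cdot(f_t-w_t)-\nu\ge2MR. \tag{5}$$
Write
$$\lambda\cdot(f_t-w_t)=\lambda\cdot(f_t-(\bar u,\bar u))+\lambda_v(d+k_t)-|\xi_t|.$$
In Work, $k_t=0$ and $b\le R$, so this is at least $-R+\lambda_0d-2R=2MR$. In the other regimes, the last two terms sum to at least $-\kappa-O(r)$. The first term is bounded as follows.

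- In Rest, it is $\lambda_mg-\lambda_v\ell\ge g_0/2$. Indeed, either $\lambda_v\le0$ and $\lambda_m\ge1/\sqrt2$, or $0<\lambda_v<g_0/4$ and $\lambda_m>0.96$.
- In Mix, it is $(\lambda_mg+|\lambda_v|\ell)/2\ge\lambda_m/2\ge1/5$, since $\lambda_m\ge1/\sqrt5$.
- In Stop, it is $-\bar u(\lambda_m+\lambda_v)\ge\bar u\eta/3$. If $\lambda_m\le0$, this holds because $\lambda_v<1/4$. If $\lambda_m>0$, then $|\lambda_v|-\lambda_m\ge|\lambda_v|\eta/(1+\eta)$ and $|\lambda_v|\ge1/\sqrt2$.

Each bound exceeds $\kappa+\nu$ by a positive constant, so (5) holds for small $r$.

Now $\xi_{t+1}=\xi_t+\tilde\delta(w_t-f_t-\nu_t\mathbf e+z_t)$. Using (5), $\lambda\cdot z_t=0$, $|\xi_t|\le2R$, and $\tilde\delta N\le2r^2$,
$$|\xi_{t+1}|^2\le(1-2M\tilde\delta)|\xi_t|^2+C\tilde\delta r^2 .$$
For large $K$, induction gives $|\xi_t|^2\le4R^2$ and
$$|\xi_t|^2\le4R^2(1-2M\tilde\delta)^t+R^2/8.$$
At $t\ge T_0$ the right side is at most $(4e^{-4}+1/8)R^2<R^2/4$. This proves the claim.

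**Duration and beliefs.** A positive debt falls by at least $\tilde\delta\nu_0$ per period until it is zero. Since $\kappa/\nu_0=1/8$ and $M\ge16$, it follows that $(1-\delta)\tau\le1/4$.

Secret periods with zero debt occur only before $T_0$. Secret periods with positive debt are Mix periods, and there are at most $10\kappa/\tilde\delta+1$ of them. Summing over secret periods,
$$(1-\delta)\sum_ts_t\le\frac{3\bar s}M+11\eta\kappa\le\frac{\kappa}{4\Gamma C_1}.$$
Because $\varepsilon_t/N=\Gamma s_t(1-\delta)/r$, the density in (H3) is at most $e^{\kappa/(4r)}$.

Set $U_*:=e^{-\kappa/(4r)}/8$. A worker then always assigns probability at most $1/8$ to $U<U_*$. His density is nonincreasing, so he assigns probability at least $1/2$ to $U\le1/2$. Since $\sigma\ge1/4$ on $[U_*,1/2]$, after every history of the main phase
$$\mathbf E[\sigma(U_t)\mid\text{his information}]\ge\frac3{32}>\frac1{11}. \tag{6}$$

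**The charge.** For a worker $i$, define
$$G_t:=(1-\delta)\delta^te_{i,t}-r\,[\psi(U_{t+1})-\psi(U_t)].$$
Let $B_t$ be the mean of $G_t$ given the public history and $U_t$, when everyone conforms in period $t$. It is the same for all workers, and the monitor can compute it.

Outside secret periods, $B_t=0$. In a secret period, the corresponding mean of $e_{i,t}$ is $-(\ell+\rho g)\varepsilon(2U_t-1)$, and $|\rho|\le1/\lambda_0$. With (H1), this gives $|B_t|\le C_2(1-\delta)r$ for a constant $C_2$ that does not depend on $K$.

Define the *charge*
$$\Pi:=r\psi(U_\tau)+\sum_{t<\tau}B_t+C_2r. \tag{7}$$
Since $r\psi\le r\log(1+1/U_*)\le\kappa/4+r\log9$,
$$0\le\Pi\le\kappa/4+Cr. \tag{8}$$

**The trial.** At date $\tau$, the monitor privately decides whether to *accuse*. He works throughout the trial if he accuses and shirks throughout otherwise. The workers shirk. Let
$$X_n:=(1-\delta)\sum_{j<n}\delta^j\hat y_{\tau+j}.$$
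The trial stops at the first $n$ with $|X_n|\ge r$, or at $n_0:=\lceil4r/(1-\delta)\rceil$ if that comes first. It ends in *conviction* if $X_n\ge r$.

Let $\pi_1$ and $\pi_0$ be the probabilities of conviction with and without an accusation. They do not depend on the history. To bound them, extend play to $n_0$ periods. The process $X_n$ minus its mean has independent increments, with total variance at most $Cn_0(1-\delta)^2N\le Cr^3$. By Kolmogorov's inequality, it stays in $(-r,r)$ with probability at least $1-Cr$. The mean of $X_n$ is $0$ without an accusation. With one, it is $1-\delta^n$, which reaches $2r$ by $n_0$. Hence
$$\pi_0\le Cr,\qquad \pi_1\ge1-Cr. \tag{9}$$
The monitor accuses with probability $2\Pi/[\kappa(\pi_1-\pi_0)]$. By (8) and (9), this lies in $[0,1]$.

If the trial stops after $n$ periods, the epoch ends with continuation
$$w':=\delta^{-n}\big(w_\tau+(g,-\ell)X_n\big)-\mathbf 1\{\text{conviction}\}\,\delta^{-(\tau+n)}\frac\kappa2\,\mathbf e. \tag{10}$$
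The increments of $X$ are at most $Cr^2\le r$ in absolute value, so $|X_n|\le2r$. Also $(1-\delta)n\le5r$. The first term of (10) is therefore within $Cr\le R/2$ of $w_\tau$, and hence within $R$ of $w^*$. The fine in the second term is at most $\kappa$, because $\delta^{\tau+n}\ge1/2$. Thus $w'\in W$.

Finally, set
$$\iota:=r\,\mathbf E\psi(U_0)+C_2r+\kappa\pi_0/2. \tag{11}$$
Since $\psi(U)\le\log(1/U)$, this is at most $Cr\le R$, as required.

**The monitor's incentives.** In a secret period, Lemma 2(c) shows that $e_{1,t}$ has mean zero whether he works or shirks. In Rest, shirking gives mean zero. Working gives $-g-(\lambda_v/\lambda_m)g$, which is nonpositive because $-\lambda_v/\lambda_m\le1$. In Stop, shirking gives zero and working gives $-g$.

By (10), his realized payoff from date $\tau$ onward is
$$w_{\tau,1}+(1-\delta)\sum_{j<n}\delta^j(\hat y_{\tau+j}-a_1^{\tau+j}).$$
The workers shirk, so the sum has mean zero under every strategy. By (4), no strategy gives him more than $w_{0,1}=m$, and the prescribed strategy gives exactly $m$.

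**The workers' incentives.** Fix a worker $i$ and any strategy for him. Apart from the fine, his realized payoff from date $\tau$ onward is
$$w_{\tau,i}-(1-\delta)\sum_{j<n}\delta^ja_i^{\tau+j}\le w_{\tau,i}.$$
Given the monitor's decision, working in the trial can be coupled to raise every $X_n$ weakly. It therefore cannot make conviction less likely. The expected value of the fine, discounted to date $0$, is thus at least $\kappa\pi_0/2+\mathbf E\Pi$. Both bounds hold with equality if he conforms.

Combining them with (4), (7), and (11), his payoff is at most
$$v+\mathbf E\sum_{t<\tau}(G_t-B_t), \tag{12}$$
with equality if he conforms in the trial. In any period in which he conforms, $G_t-B_t$ has conditional mean zero, whatever he did earlier. It remains to consider periods in which he deviates.

In Stop, working lowers the mean of $e_{i,t}$ by $g$. In Rest, shirking gains $g$ and lowers his mean transfer by at least $g$, by Lemma 2(c).

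In a secret period, given $U_t$, shirking raises the mean of $e_{i,t}$ by $g(1-\rho\gamma)$ for some $\gamma\in[1,L_0]$, again by Lemma 2(c). In Work, this is at most $1+L_0/\lambda_0=\bar s$. In Mix, $\rho\ge1/(1+\eta)$, so it is at most $\eta$. In both regimes it is at most $s$.

By (H2), shirking also raises the mean of $r\psi(U_{t+1})$ by at least
$$c_1r\varepsilon\sigma(U_t)/N=11s(1-\delta)\sigma(U_t).$$
Given his information, the mean of $G_t-B_t$ is therefore at most
$$(1-\delta)s\,\big(1-11\,\mathbf E[\sigma(U_t)\mid\text{his information}]\big),$$
which is negative by (6). So (12) is at most $v$ for every strategy, and the prescribed strategy yields exactly $v$. This proves Lemma 3 and Theorem 1. ∎

### B.3 Proof of Proposition 2

Fix a Nash equilibrium and a player $i$. Let $h_t:=\mathbf Ea_i^t$ and $\xi_t:=a_i^t\,\zeta_i(y_t;a^t)$. Define
$$V_s:=(1-\delta)\sum_{t\ge s}\delta^{t-s}u_i(a^t),$$
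so that $|V_s|\le\beta$. The $\xi_t$ are martingale differences with respect to the full history. By Lemma 1, $\mathbf E\xi_t^2\le Ch_t/N$, and they are conditionally sub-Gaussian with variance proxy $C/N$.

Consider the deviation in which $i$ shirks at date $t$ whenever he was to work, and then continues as if he had worked. It gains $(1-\delta)\delta^tgh_t$ at date $t$. It changes the law of later play by the density $1-\xi_t$. Since it is unprofitable, and $\xi_t$ is orthogonal to payoffs up to date $t$,
$$\mathbf E[\xi_tV_s]\ge(1-\delta)\delta^{t-s}gh_t\qquad\text{for all }s\le t. \tag{13}$$
Let $n:=\lfloor1/(1-\delta)\rfloor$. Then $\delta^{n-1}\ge1/e$ and $\delta^n\le e^{-1/2}$.

**Step 1: the bound on effort.** Sum (13) over $s\le t<s+n$, and let $H$ be the sum of $h_t$ over these dates. The Cauchy–Schwarz inequality gives
$$c(1-\delta)H\le C\sqrt{H/N},$$
so $(1-\delta)H\le C/r^2$. Add these bounds for $s=0,n,2n,\dots$ with weights $\delta^s$, and average over players. This gives $\bar a\le C/r^2$.

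**Step 2: the bound on shirking.** Let $\mu:=1-\bar a$. The claim is immediate if $\mu\ge1/6$, so suppose $\mu<1/6$. Choose $i$ whose discounted frequency of shirking is at most $\mu$.

The difference $\bar u-u_i(a)$ equals $\ell$ times the number of shirkers, minus one if $i$ shirks. Hence $\mathbf E|V_0-\bar u|\le(\beta+1)\mu$. Let $X:=\sum_{t<n}\xi_t$. It has mean zero, so (13) gives
$$\mathbf E[X(V_0-\bar u)]\ge g(1-\delta^n-\mu)\ge g_0/6 .$$

The variable $X$ is sub-Gaussian with variance proxy $Cn/N\le C/\bar r^2$. Thus, for every $b>0$,
$$\frac{g_0}6\le b(\beta+1)\mu+C\,\mathbf E\big[|X|\mathbf 1\{|X|>b\}\big]\le b(\beta+1)\mu+\frac C{\bar r}\,e^{-c\bar r^2b^2}.$$
Take $b=C'\sqrt{\log(e/\bar r)}/\bar r$, with $C'$ large enough that the last term is at most $g_0/12$. Then $\mu\ge c/b$, which is the claim. ∎
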